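# The primary bifurcation in strongly sheared annular electroconvection: an exactly solvable critical layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We report an analytical study of the onset of electroconvection in an annular film under strong Couette shear, using the full nonlocal electrostatics. When the Péclet number $S=\mathcal P\,\mathcal Re$ is large, the nonlinearity is confined to a thin layer that rotates with the pattern. We solve the nonlinear equation for this layer exactly, for any amplitude and waveform, in terms of a conformal map. The result is a steady-state amplitude equation valid to all orders in the amplitude. It gives the cubic Landau coefficient $g$ for any radius ratio in terms of linear quantities alone, and shows that $g$ grows in proportion to $S$. We prove that $g$ is positive under explicit conditions on the linear problem. The excess current near onset is of order $1/S$, which accounts for the very weak primary state found in simulations.

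## I. Introduction

The cubic coefficient $g$ of a Landau equation decides whether a pattern appears continuously or with a jump [1]. It is seldom known analytically when the instability is superposed on a mean flow. The linear problem is then not self-adjoint, and no energy argument fixes the sign.

Annular electroconvection is a simple example. A weakly conducting film spans the gap between two concentric electrodes. A voltage drives convection, and rotation of the inner electrode imposes a shear. Daya, Deyirmenjian and Morris [2] extracted $g$ from current-voltage data. They found that shear drove it negative, and concluded that the primary bifurcation can be tuned from supercritical to subcritical. They left the calculation of $g$ under shear as an open problem.

The linear theory with shear is given in Ref. [3]. Without shear, $g$ has been computed numerically for a strip [4] and for an annulus [5]. With shear, Tsai, Morris and Daya [6] simulated the full equations at selected parameter values. They always found a supercritical onset carrying very little current, and attributed the measured jump to a secondary transition. Lewis *et al.* [7] later followed the rotating waves by numerical continuation. To our knowledge, no formula for $g$ under shear has been obtained, and its behavior at large shear is unknown.

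In this paper we derive such a formula. We use the scaling of nonlinear critical-layer theory [8–10]. In that theory the finite-amplitude layer equation normally has to be integrated numerically. Here charge relaxes through a half-Laplacian, and we show that this makes the equation exactly solvable. We obtain an amplitude equation valid to all orders, Eq. (4.6), and its cubic coefficient, Eq. (4.12).

The steps differ in status. The reduction to the layer problem is a matched asymptotic expansion, whose errors we estimate but do not bound rigorously. The solution of the layer problem is exact. The sign of $g$ is proved for the reduced problem under hypotheses stated in Section IV D; we do not prove it unconditionally.

Section II sets out the model, and Section III takes the limit of strong shear. Section IV contains the results. Section V relates them to experiment, simulation and other systems, and Section VI is a brief conclusion.

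## II. Theoretical Background

### A. The governing equations

We use the model and units of Ref. [3]. The film occupies $r_i<r<r_o$, with $r_o-r_i=1$ and $\alpha=r_i/r_o$. The surface charge $q$, potential $\Psi$ and incompressible velocity $\mathbf u$ obey

$$\partial_tq+\mathbf u\cdot\nabla q=\nabla^2\Psi,\tag{2.1}$$

$$\mathcal P^{-1}(\partial_t+\mathbf u\cdot\nabla)\mathbf u=-\nabla P+\nabla^2\mathbf u-\mathcal R\,q\nabla\Psi,\tag{2.2}$$

$$q=2(-\nabla^2)^{1/2}\Psi .\tag{2.3}$$

Here $\mathcal R$ is proportional to the square of the voltage, and $\mathcal P$ is the Prandtl-like number. The square root in Eq. (2.3) acts on the whole plane, with $\Psi=1$ on the inner electrode and $\Psi=0$ on the outer one. There is no slip at the edges. In these units the inner edge moves at speed

$$S=\mathcal P\,\mathcal Re ,$$

where $\mathcal Re$ is the Reynolds number of the shear.

The base state has potential $\Psi_0=\ln(r/r_o)/\ln\alpha$ and angular velocity $S\Omega(r)$, where

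$$\Omega(r)=\frac{r_i}{r_o^2-r_i^2}\left(\frac{r_o^2}{r^2}-1\right).$$

Its charge $q_0(r)$ is known in closed form [3]. Both $\Omega'$ and $q_0'$ are negative, and $q_0'$ diverges as the inverse distance to an edge.

A charge $Q(r)e^{-ij\theta}$ on the film, with both electrodes grounded, produces a potential that we write as $\frac12(G_jQ)e^{-ij\theta}$. We make no local approximation to the real operator $G_j$.

### B. The amplitude equation

Let $n$ be the ratio of the convected current to the conduction current. For a rotating wave, the azimuthally averaged current is independent of radius. Dividing it by $r$ and integrating across the film gives

$$n=\int_{r_i}^{r_o}\langle q\,u_r\rangle\,dr,\tag{2.4}$$

where the brackets denote an azimuthal average. As in Ref. [2], the Landau coefficients are defined by

$$\epsilon\equiv\mathcal R/\mathcal R_c-1=g\,n+h\,n^2+\cdots .\tag{2.5}$$

The bifurcation is supercritical if $g>0$.

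## III. The Strong-Shear Limit

We let $S\to\infty$ with $\alpha$, $\mathcal Re$ and

$$\lambda=\mathcal R/S$$

held fixed. This is the limit of large $\mathcal P$ at moderate Reynolds number, the regime toward which the experiments of Ref. [2] tend.

We seek waves with $m$-fold symmetry and angular velocity $Sc$, and use the phase $x=-m(\theta-Sct)$. The critical radius $r_c$ is defined by $\Omega(r_c)=c$ and is taken to lie inside the film. A subscript $c$ on $\Omega'$ or $q_0'$ denotes the value there.

### A. The outer flow

Write $q=q_0+q_1$ and $\Psi=\Psi_0+\Psi_1$. Let the velocity perturbation be $\mathbf u_1=(r^{-1}\partial_\theta\phi,-\partial_r\phi)$, with $\phi=O(1)$. Equation (2.1) and the curl of Eq. (2.2) become

$$S(\Omega-c)\partial_\theta q_1+\mathbf u_1\cdot\nabla(q_0+q_1)=\nabla^2\Psi_1,\tag{3.1}$$

$$\nabla^4\phi-\mathcal Re\,(\Omega-c)\partial_\theta\nabla^2\phi=\frac{\lambda S}{r}\,\partial_\theta(\Psi_0'q_1-q_0'\Psi_1)+N,\tag{3.2}$$

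where

$$N=\frac{\mathcal Re}{S}\,\mathbf u_1\cdot\nabla\nabla^2\phi-\lambda S\,(\nabla q_1\times\nabla\Psi_1)_z .$$

Away from $r_c$ we put $q_1=Q/S$. The conduction term in Eq. (3.1), the term $\mathbf u_1\cdot\nabla q_1$ and $N$ are then all $O(1/S)$. The nonaxisymmetric part of the charge is therefore

$$Q=-\frac{q_0'\,\phi}{r(\Omega-c)} .\tag{3.3}$$

The axisymmetric part exerts a radial force that is absorbed by the pressure.

At the edges $\phi$ vanishes quadratically, so $Q$ vanishes linearly. Conduction matters only within a distance $O(1/S)$ of an edge. The charge in that region is $O(S^{-3/2})$, which is negligible beside the outer charge $O(1/S)$.

### B. The critical layer

Equation (3.3) fails near $r_c$. There we set

$$r=r_c+\ell Y,\qquad \ell=(2mS|\Omega'_c|)^{-1/2},\qquad q_1=\ell\,q'_{0c}\,\Theta(x,Y).$$

The layer is thin, so Eq. (2.3) gives $q_1\simeq2|\partial_r|\Psi_1$. Hence $\nabla^2\Psi_1\simeq-\frac12|\partial_r|q_1$. Here $|\partial_r|$ multiplies each radial Fourier component by the modulus of its wavenumber.

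The radial velocity is constant across the layer to leading order. We write it as $v/2$, where

$$v=\frac{dH}{dx},\qquad H(x)=-\frac{2m}{r_c}\,\phi(r_c,x).\tag{3.4}$$

Multiplying Eq. (3.1) by $2/q'_{0c}$ gives

$$Y\,\partial_x\Theta+v(x)\,(1+\partial_Y\Theta)+|\partial_Y|\Theta=0 .\tag{3.5}$$

This equation is fully nonlinear in the wave amplitude. Its streamlines, $Y^2/2-H(x)=$ constant, form cat's eyes.

The neglected terms come from curvature, from the variation of $u_r$ and $q_0'$ across the layer, and from azimuthal advection by $\mathbf u_1$. All are of relative order $\ell$. The quadratic electric force, integrated across the layer, is at most of order $S\ell^3\sim\ell$, whereas the linear force is of order $S\ell^2\sim1$. We therefore expect relative errors $O(S^{-1/2})$, apart from logarithms.

### C. Matching

At large $|Y|$ the nonaxisymmetric part of $\Theta$ behaves as $-(H-\langle H\rangle)/Y$, which matches Eq. (3.3). Seen from outside, the layer also carries a line charge. Define

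$$M(x)=-\frac1\pi\,\mathrm{PV}\!\int_{-\infty}^{\infty}\Theta\,dY,\qquad \beta=\frac{\pi|q'_{0c}|}{2m|\Omega'_c|}.\tag{3.6}$$

The complete nonaxisymmetric outer charge is then

$$Q=-\mathrm{PV}\,\frac{q_0'\,\phi}{r(\Omega-c)}+\beta M(x)\,\delta(r-r_c).\tag{3.7}$$

The first term is a quarter period out of phase with $u_r$ in every harmonic, so it carries no current. Equation (2.4) reduces to

$$n=\frac{\beta}{2S}\,\langle vM\rangle .\tag{3.8}$$

The outer problem is linear, so one response function describes it. Let $\chi(r)$ be the stream function driven by a unit line charge with azimuthal dependence $e^{-ij\theta}$. It satisfies $\chi=\chi'=0$ at both edges, and

$$\left[\nabla_j^4+ij\,\mathcal Re\,(\Omega-c)\nabla_j^2\right]\chi=-\frac{ij\lambda}{r}\left(\Psi_0'-\tfrac12q_0'G_j\right)\left[\delta(r-r_c)-\mathrm{PV}\,\frac{q_0'\chi}{r(\Omega-c)}\right],\tag{3.9}$$

where $\nabla_j^2=\partial_r^2+r^{-1}\partial_r-j^2/r^2$. We define

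$$T_j(c,\lambda)=-\frac{i\pi|q'_{0c}|}{r_c|\Omega'_c|}\,\chi(r_c).\tag{3.10}$$

Let $H_p$ and $M_p$ be the coefficients of $e^{ipx}$ in $H$ and $M$. Equations (3.2), (3.4) and (3.7) give

$$iH_p=T_{pm}(c,\lambda)\,M_p,\qquad p\ge1.\tag{3.11}$$

It remains to find $M$ in terms of $H$.

## IV. Results

### A. Exact solution of the critical layer

Let $H$ be any smooth, real, $2\pi$-periodic function. Consider the region of the complex plane below its graph,

$$\mathcal D=\{Z:\ \mathrm{Im}\,Z<H(\mathrm{Re}\,Z)\}.$$

There is a unique conformal map $W$ of $\mathcal D$ onto the lower half-plane such that $W(Z+2\pi)=W(Z)+2\pi$ and $W-Z\to-iH_*$ as $\mathrm{Im}\,Z\to-\infty$, with $H_*$ real. This is the Riemann mapping theorem in the variable $e^{-iZ}$. The map is smooth up to the boundary by the Kellogg–Warschawski theorem [11].

Write $\hat\Theta(x,\kappa)=\int\Theta\,e^{-i\kappa Y}dY$. We admit real periodic solutions for which $\hat\Theta$ is bounded, is smooth for $\kappa>0$ up to $\kappa=0^+$, and tends to zero together with $\partial_x\hat\Theta$ as $\kappa\to\infty$. This allows the $1/Y$ tail required by matching.

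**Statement.** *Equation (3.5) has exactly one admissible solution. Its tail is $-(H-H_*)/Y$, and its line charge is*

$$M(x)=W\big(x+iH(x)\big)-x.\tag{4.1}$$

**Proof.** The transform of Eq. (3.5) is

$$i\,\partial_\kappa\partial_x\hat\Theta+(i\kappa v+|\kappa|)\,\hat\Theta=-2\pi v\,\delta(\kappa).$$

Since $\Theta$ is real, $\hat\Theta(x,-\kappa)$ is the complex conjugate of $\hat\Theta(x,\kappa)$. The delta function therefore imposes

$$\partial_x\,\mathrm{Im}\,\hat\Theta(x,0^+)=\pi v.\tag{4.2}$$

For $\kappa>0$, put $s=\kappa^2/2$. Advection and conduction carry the same power of $\kappa$, so the equation becomes

$$\partial_s\partial_x\hat\Theta=i(1+iv)\,\hat\Theta.\tag{4.3}$$

Now $1+iv$ is the derivative of $Z(x)=x+iH(x)$. Any function $U(Z,s)$ that is holomorphic in $Z$ and obeys $\partial_s\partial_ZU=iU$ thus gives a solution when restricted to the boundary of $\mathcal D$. The decaying periodic solutions of this equation are $e^{-ipZ}e^{-s/p}$, with $p\ge1$.

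To superpose them, define

$$F(Z)=Z-W(Z)-iH_*,$$

which is periodic and decays exponentially as $\mathrm{Im}\,Z\to-\infty$. Set

$$U(Z,s)=i\pi\int_0^\infty J_0\big(2\sqrt{s\tau}\big)\,F'(Z-i\tau)\,d\tau.\tag{4.4}$$

The path of integration stays in $\mathcal D$ because the boundary is a graph. Since

$$\int_0^\infty p\,e^{-p\tau}J_0(2\sqrt{s\tau})\,d\tau=e^{-s/p},$$

the integral sends each term $e^{-ipZ}$ of $F$ to $\pi e^{-ipZ}e^{-s/p}$. Hence $\partial_s\partial_ZU=iU$ below the lowest point of the boundary, where the Fourier series of $F$ converges. By analytic continuation the equation holds throughout $\mathcal D$, and by smoothness it holds on the boundary.

With $\tau=\varrho^2/2$, Eq. (4.4) is the Hankel transform in $\varrho$ of a smooth, rapidly decaying radial function. It is therefore smooth and rapidly decaying in $\kappa$, as are its $x$ derivatives.

We take $\hat\Theta=U(Z(x),\kappa^2/2)$. At $s=0$ the integral equals $\pi F$. Because $W$ is real on the boundary,

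$$\hat\Theta(x,0^+)=\pi\big[x-W(Z(x))\big]+i\pi\big[H(x)-H_*\big].\tag{4.5}$$

The imaginary part satisfies Eq. (4.2) and gives the stated tail. The real part is $\mathrm{PV}\!\int\Theta\,dY$, which gives Eq. (4.1).

For uniqueness, let $D$ be the difference of two transformed solutions, and put

$$E(s)=i\int_0^{2\pi}\bar D\,\partial_xD\,dx .$$

Equation (4.3) and an integration by parts give

$$\frac{dE}{ds}=-2\int_0^{2\pi}|D|^2dx.$$

By Eq. (4.2), $\mathrm{Im}\,D(x,0^+)$ is constant, so $E(0)=0$. Also $E(\infty)=0$. Hence $D=0$. ∎

### B. The amplitude equation to all orders

Combining Eqs. (3.11) and (4.1), we find that rotating waves are governed by

$$\boxed{\ iH_p=T_{pm}(c,\lambda)\,\Big[W\big(x+iH(x)\big)-x\Big]_p\ ,\qquad p\ge1\ }\tag{4.6}$$

where $[\,\cdot\,]_p$ denotes the coefficient of $e^{ipx}$. No expansion in amplitude has been made. All the nonlinearity is in the conformal map, which does not depend on $\alpha$ or $\mathcal Re$.

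The parameter $S$ does not appear in Eq. (4.6). By Eq. (3.8), the current-voltage curves at strong shear therefore collapse when $Sn$ is plotted against $\mathcal R/S$.

The current can also be bounded at every amplitude. The boundary value of $W$ increases with $x$, so $1+M'$ is nonnegative and has mean one. It follows that $|M_p|\le1/p$. Equations (3.8) and (3.11) then give

$$n=\frac\beta S\sum_{p\ge1}p\,\mathrm{Re}\,T_{pm}\,|M_p|^2\ \le\ \frac\beta S\sum_{p\ge1}\frac{\max(\mathrm{Re}\,T_{pm},0)}{p}.\tag{4.7}$$

### C. Coefficient of the cubic nonlinearity

Near onset we put $H=a\cos x+\cdots$, with $H_p=O(a^p)$. Expand

$$F=i\sum_{l\ge1}b_l\,e^{-ilZ},\qquad b_l=O(a^l).$$

On the boundary, $F=-M+i(H-H_*)$. Its coefficient of $e^{ipx}$ gives

$$M_p=iH_p-i\sum_{l\ge1}b_l\,\big[e^{lH}\big]_{p+l}.\tag{4.8}$$

The sum is $O(a^{p+2})$. At linear order $M_p=iH_p$, so the neutral modes are the roots of $T_m(c,\lambda)=1$.

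Let $\lambda_c$ be the smallest such $\lambda$, over all $m$ and $c$. We assume that the first instability is this mode and that it is nondegenerate. Specifically:

1. A single mode is critical, and its $r_c$ lies inside the film.
2. Every $T_{pm}$ is finite at this point, and $T_{pm}\ne1$ for $p\ge2$.
3. $\partial_c\,\mathrm{Im}\,T_m\ne0$.

By the third condition, the curve $c\mapsto T_m(c,\lambda)$ crosses the real axis at a point $t(\lambda)$ that varies smoothly, with $t(\lambda_c)=1$. We also assume $t'(\lambda_c)\ne0$.

Equation (4.8) and the second condition imply $H_2=O(a^4)$ and $H_3=O(a^5)$. The $b_l$ are fixed by

$$H-H_*=\mathrm{Re}\sum_l b_l\,e^{-ilx}e^{lH}.$$

To the order needed, its second and first harmonics are

$$\tfrac12ab_1+b_2=0,\qquad \left(1+\tfrac38a^2\right)b_1+ab_2=a .$$

Thus $b_1=a+a^3/8$ and $b_2=-a^2/2$. In terms of modified Bessel functions, the sum in Eq. (4.8) for $p=1$ is

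$$b_1\big[I_2(a)+H_2\big]+b_2I_3(2a)=\frac{a^3}{8}-\frac{11a^5}{192}+aH_2+O(a^7).$$

For $p=2$ it is $b_1I_3(a)=a^4/48+O(a^6)$. The second harmonic of Eq. (4.6) then gives

$$H_2=-\frac{T_{2m}}{1-T_{2m}}\,\frac{a^4}{48}+O(a^6).$$

The first harmonic becomes

$$T_m(c,\lambda)\,\Phi(a)=1,\tag{4.9}$$

$$\Phi(a)=1-\frac{a^2}{4}+\left[\frac{11}{96}+\frac{T_{2m}}{24(1-T_{2m})}\right]a^4+O(a^6).\tag{4.10}$$

The cubic term is universal. It is real, it weakens the response of the layer, and it receives no contribution from the second harmonic of the flow.

To order $a^2$, Eq. (4.9) requires $T_m$ to be real and equal to $1+a^2/4$. Also $\langle vM\rangle=a^2/2$. Hence

$$\lambda_c\,t'(\lambda_c)\,\epsilon=\frac{a^2}{4},\qquad n=\frac{\beta a^2}{4S}.\tag{4.11}$$

Eliminating $a$, we obtain the leading behavior of the Landau coefficient:

$$\boxed{\ g\simeq\frac{2m\,|\Omega'(r_c)|}{\pi\,|q_0'(r_c)|}\;\frac{\mathcal P\,\mathcal Re}{\lambda_c\,t'(\lambda_c)}\ }\tag{4.12}$$

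This holds for any $\alpha$ and any fixed $\mathcal Re$. Every factor in it belongs to the linear problem. Since $Sn$ is a function of $\lambda$ alone, the quintic coefficient $h$ is of order $S^2$.

### D. Sign of the cubic coefficient

By Eq. (4.12), $g$ has the sign of $t'(\lambda_c)$. We establish that this sign is positive in three settings.

**1. A criterion for any $\alpha$ and $\mathcal Re$.** *Suppose that $T_m$ is continuous in $c$ and $\lambda$ for $0\le\lambda\le\lambda_c$. Suppose also that at $\lambda_c$ the curve $c\mapsto T_m$ meets the real ray $[1,\infty)$ only at the critical value of $c$. Then $g>0$.*

The argument is of Nyquist–Penrose type [12]. As $r_c$ approaches either edge, $\chi(r_c)$ vanishes quadratically while $q'_{0c}$ has only a simple pole. Thus $T_m\to0$, and the curve is closed.

At $\lambda=0$ the curve is the single point $0$, and for $\lambda<\lambda_c$ it avoids the point $1$. Its winding number about $1$ is therefore zero for all $\lambda<\lambda_c$.

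If $t'(\lambda_c)$ were negative, the curve would cross the ray exactly once, transversally, for $\lambda$ just below $\lambda_c$. Its winding number would be $\pm1$, which is a contradiction. ∎

In particular, $g>0$ whenever $\mathrm{Im}\,T_m$ has only one zero inside the film.

**2. One radial mode, for any $\alpha$.** *Let $\mathcal Re\to0$, and project Eq. (3.9) onto a single real radial function. Then $\lambda_ct'(\lambda_c)=1$, whichever function is used.*

The projection gives

$$T_m=\frac{\lambda A(c)}{B-i\lambda C(c)}.$$

Here $B>0$ comes from the biharmonic operator, $A$ from the line charge and $C$ from the principal value. All three are real and independent of $\lambda$. A neutral mode requires $C(c)=0$, which fixes $c$. Hence $t=\lambda/\lambda_c$. ∎

This truncation is only an approximation. The next result uses none.

**3. The narrow gap.** *Let $\alpha\to1$ and $\mathcal Re\to0$. Suppose that the critical mode travels with the fluid on the midline, and that*

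$$\lambda_c<\lambda_*=\frac{6\pi^2}{\sqrt{\pi-2}}\approx55.4 .\tag{4.13}$$

*Then $g>0$.*

Put $r=\bar r+y/2$ with $|y|<1$, where $\bar r$ is the mean radius, and let $k=m/2\bar r$. Then

$$\Psi_0'=-1,\qquad q_0'=-4V,\qquad V(y)=\frac{2}{\pi(1-y^2)} .$$

Let $\Lambda=(k^2-\partial_y^2)^{1/2}$. Let $G$ be its inverse on the film, acting into functions that vanish on the electrodes. With $\chi=iw/4$, Eqs. (3.9) and (3.10) become

$$(\partial_y^2-k^2)^2w=k\lambda\,(1-VG)\left[\delta(y)-i\,\mathrm{PV}\,\frac{Vw}{y}\right],\qquad T_m=2w(0),\tag{4.14}$$

with $w=w'=0$ at $y=\pm1$. Equation (4.12) becomes

$$g\simeq\frac{kS}{2\lambda_c\,t'(\lambda_c)}.\tag{4.15}$$

The terms containing $w$ on the right of Eq. (4.14) are a compact perturbation of the biharmonic operator. Thus $T_m$ is finite and analytic in $\lambda$ unless the equation without $\delta(y)$ has a nonzero solution. We show that it has none for $\lambda<\lambda_*$.

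Let $w$ be such a solution, and set

$$z=Vw,\qquad f=-i\,\mathrm{PV}(z/y),\qquad \psi=Gf .$$

Subscripts $e$ and $o$ denote even and odd parts, and $\|\cdot\|$ is the $L^2$ norm on the film.

Multiply the equation by $\bar w$, integrate, and take the real part. The term $\int\bar wf\,dy$ is imaginary and drops out. Since $z=iyf=iy\Lambda\psi$ on the film, Parseval's identity gives

$$\|w''\|^2\le k\lambda\left|\mathrm{Re}\int\bar z\,\psi\,dy\right|=\frac{k\lambda}{4\pi}\left|\int\frac{\kappa\,|\hat\psi|^2}{\sqrt{\kappa^2+k^2}}\,d\kappa\right|\le k\lambda\,\|\psi_e\|\,\|\psi_o\|.\tag{4.16}$$

The last step holds because the weight is odd and has modulus less than one. The singularity at $y=0$ is handled by replacing $1/y$ with $y/(y^2+\nu^2)$ and letting $\nu\to0$. The bounds below are uniform in $\nu$.

The Green function of $\partial_y^4$ with clamped ends is

$$\mathcal G(y,y')=\tfrac1{24}(1-y)^2(1+y')^2(1+2y-2y'-yy'),\qquad y\ge y'.$$

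By the Cauchy–Schwarz inequality,

$$|w_{e,o}(y)|^2\le\tfrac12\big[\mathcal G(y,y)\pm\mathcal G(y,-y)\big]\,\|w_{e,o}''\|^2 .$$

For $0<y<1$ this gives

$$|z_e|^2\le\frac{(1-y)(1+3y)}{6\pi^2(1+y)^2}\,\|w_e''\|^2\le\frac{\|w_e''\|^2}{6\pi^2},\qquad \left|\frac{z_o}{y}\right|^2\le\frac{(1-y)(3+y)}{6\pi^2(1+y)^2}\,\|w_o''\|^2.$$

We have $\|G\|\le1/k$, and the integral of $(1-y)(3+y)/(1+y)^2$ over $(0,1)$ equals one. Therefore

$$\|\psi_e\|^2\le\frac{\|w_o''\|^2}{3\pi^2k^2}.\tag{4.17}$$

The odd potential $\psi_o$ is the boundary value of a solution of the modified Helmholtz equation in the quadrant above $y>0$. That solution vanishes on $y=0$ and on the electrode. By the maximum principle, $|\psi_o|$ is bounded by the potential for $k=0$ with charge $\sup|z_e|/y$.

For $k=0$, the potential of the charge $1/y$ is $\mathrm{sgn}(y)\arccos|y|$. Indeed, its derivative $\pi\delta(y)-(1-y^2)^{-1/2}$ has Hilbert transform $1/y$ on the film. Its squared norm is $2(\pi-2)$, so

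$$\|\psi_o\|^2\le\frac{\pi-2}{3\pi^2}\,\|w_e''\|^2.\tag{4.18}$$

Equations (4.16)–(4.18) combine to give

$$\|w''\|^2\le\lambda\,\frac{\sqrt{\pi-2}}{3\pi^2}\,\|w_e''\|\,\|w_o''\|\le\frac{\lambda}{\lambda_*}\,\|w''\|^2 .$$

Hence $w=0$ for $\lambda<\lambda_*$, at every wavenumber.

Equation (4.14) is invariant under $w(y)\to\bar w(-y)$. Its unique solution therefore has real $w(0)$, and $t(\lambda)=2w(0)$. This function is continuous on $[0,\lambda_c]$, starts from zero, and first reaches $1$ at $\lambda_c$. Its derivative there is nonzero by assumption, and so is positive. ∎

## V. Discussion

The simulation of Ref. [6] at $\alpha=0.56$, $\mathcal P=75.8$ and $\mathcal Re=0.124$ gives a sense of scale. There $S=9.4$ and $m=6$, so the layer thickness is already small, $\ell\approx0.11$. The reported oscillatory transition, at $\mathcal R\approx365\approx1.18\,\mathcal R_c$, implies $\mathcal R_c/S\approx33$. This is well below $\lambda_*$, although the gap is not narrow.

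As a rough estimate for these parameters, Eq. (4.15) with the one-mode value $\lambda_ct'=1$ gives $g\approx8$. The value for an unsheared strip is $2.842$ [2,4]. The primary state then carries an excess current of only about two percent when it loses stability.

Equation (4.11) explains why this state is so weak. The radial velocity at a given $\epsilon$ does not decrease as the shear grows. However, charge and velocity remain correlated only inside the critical layer, where the thickness and the charge perturbation are both of order $S^{-1/2}$. The current is thus of order $1/S$.

These results do not support the view that strong shear makes the *primary* bifurcation subcritical [2]. Whatever its sign, $g$ cannot remain of order one, as the fitted values did. Under the conditions of Section IV D it grows to $+\infty$. This supports the reinterpretation in Ref. [6], and adds a quantitative test: the initial slope $dn/d\epsilon$ should fall as $1/(\mathcal P\,\mathcal Re)$.

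Equation (4.6) also suggests an origin for the jump that was measured. Its nonlinearity is not symmetric under $H\to-H$. A narrow trough of depth $H_0$, small compared with the period, acts as a slit in $\mathcal D$. Then $W\simeq(Z^2+H_0^2)^{1/2}$, and near the trough

$$M\simeq\mathrm{sgn}(x)\,(H_0^2-H^2)^{1/2}.$$

This response is proportional to the amplitude and does not saturate. A narrow crest, by contrast, is screened.

A trough of $H$ is a vortex turning in the same sense as the inner electrode. That is the only handedness found for the localized vortices of Ref. [6]. We have not constructed localized solutions of Eq. (4.6), so this identification is a conjecture.

The function $\Phi(a)$ is the counterpart of Haberman's phase jump for a viscous critical layer [9,10]. In that problem, as in sheared thermal convection, diffusion contributes $\kappa^2$ to the transformed equation while advection contributes $\kappa$. The step leading to Eq. (4.3) is then unavailable. The exact solution is a consequence of the nonlocal electrostatics, and would be lost in a local approximation.

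Finally, $M'$ is, up to sign, the Dirichlet–Neumann operator of $\mathcal D$ applied to $H$. Methods developed for that operator in water-wave theory [13] can therefore be applied directly to Eq. (4.6).

## VI. Conclusion

We have reduced strongly sheared annular electroconvection to a linear outer problem coupled to a nonlinear critical layer, and have solved the layer exactly. This gives an amplitude equation for rotating waves that is valid to all orders in the amplitude. Its cubic coefficient is proportional to $\mathcal P\,\mathcal Re$ and is given, for any radius ratio, by Eq. (4.12).

We proved that this coefficient is positive under a simple condition on the linear response curve. It is also positive in every one-mode truncation without inertia, and for the untruncated narrow-gap problem when the critical mode moves with the midline and $\lambda_c<55.4$.

Three problems remain open: to verify these linear conditions for every radius ratio, to bound the asymptotic errors rigorously, and to find the localized solutions of Eq. (4.6).

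## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] Z. A. Daya, V. B. Deyirmenjian and S. W. Morris, Phys. Rev. E **64**, 036212 (2001); arXiv:nlin/0102031.

[3] Z. A. Daya, V. B. Deyirmenjian and S. W. Morris, Phys. Fluids **11**, 3613 (1999).

[4] V. B. Deyirmenjian, Z. A. Daya and S. W. Morris, Phys. Rev. E **56**, 1706 (1997).

[5] V. B. Deyirmenjian, Z. A. Daya and S. W. Morris, Phys. Rev. E **72**, 036211 (2005).

[6] P. Tsai, S. W. Morris and Z. A. Daya, Europhys. Lett. **84**, 14003 (2008); arXiv:0807.0752.

[7] G. M. Lewis, J. Jabbour, M. C. Pugh and S. W. Morris, Phys. Rev. E **110**, 014212 (2024).

[8] D. J. Benney and R. F. Bergeron, Stud. Appl. Math. **48**, 181 (1969); R. E. Davis, J. Fluid Mech. **36**, 337 (1969).

[9] R. Haberman, Stud. Appl. Math. **51**, 139 (1972).

[10] S. M. Churilov and I. G. Shukhman, J. Fluid Mech. **180**, 1 (1987); **318**, 189 (1996).

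[11] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps* (Springer, Berlin, 1992), Chap. 3. The Riemann map of a domain bounded by a smooth Jordan curve extends smoothly to the boundary, with nonvanishing derivative.

[12] O. Penrose, Phys. Fluids **3**, 258 (1960).

[13] W. Craig and C. Sulem, J. Comput. Phys. **108**, 73 (1993).
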